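\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{\textsf{The complexity of the polaron problem:\\ ground state energies at arbitrary coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Nf}{N_{\mathrm{f}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{coro}[Thm]{Corollary}
\newtheorem{rem}[Thm]{Remark}

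\begin{document}
\maketitle

\begin{abstract}
We consider one electron in an infinite harmonic crystal, coupled linearly to phonons which may be gapless. The coupling has arbitrary fixed strength and obeys no sign condition. We prove that a deterministic algorithm computes the ground state energy with error $\varepsilon$ (i) in time $\varepsilon^{-o(1)}$ for infrared regular couplings, and (ii) in time polynomial in $1/\varepsilon$ for infrared critical ones. The same bounds hold for the bottom part of the energy band and, with an overhead polynomial in the volume, for disordered samples. For the continuum Fr\"ohlich polaron without cutoff we obtain polynomial time. If the hopping and the coupling may grow polynomially with the input, the problem is NP-hard.
\end{abstract}

\section{Introduction}

A polaron is an electron together with the lattice distortion it carries along. In Holstein's model \cite{Holstein} it is governed by the Hamiltonian
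\begin{align}
H=-t\sum_{|x-x'|=1}|x\ra\la x'|+\omega\sum_x a_x^*a_x+g\sum_x|x\ra\la x|\,(a_x+a_x^*).\label{Holstein}
\end{align}
Here $x\in\Z^d$ is the position of the electron and $a_x$ annihilates a phonon at $x$. Since $H$ commutes with the lattice translations, it decomposes into operators $H(P)$ at fixed total quasimomentum $P$. The bottom of their spectrum, $E(P)$, is the polaron band, and $E_*=\min_PE(P)$ is the ground state energy. No closed formula for either is known.

Realistic models differ from (\ref{Holstein}) in several ways. The electron has more than one orbital, the phonons modulate its hopping, the coupling has long range, and some phonon branches are gapless. A hole in an antiferromagnet, in the spin wave approximation, is a further example \cite{KLR}. In general such models have no positive path integral, and the minimum of the band may move as the coupling is varied \cite{Marchand}. Our question is how many operations are needed to determine $E_*$ with a guaranteed error $\varepsilon=2^{-b}$.

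For a \emph{fixed} impurity in a bath of free fermions this question was raised by Bravyi and Gosset \cite{BG}. They gave an algorithm which is quasipolynomial in $1/\varepsilon$. Polynomial algorithms were found very recently by Arunachalam et al.\ \cite{ABC} and by Jiang et al.\ \cite{JJP}. These results require that only a bounded number of modes take part in the interaction. A mobile particle meets infinitely many, and about $\varepsilon^{-d/2}$ of them remain if it is confined to a box at the cost $\varepsilon$ in energy.

For polarons there are very successful numerical schemes. The variational method of Bon\v{c}a, Trugman, and Batisti\'c \cite{BTB} builds a basis from phonons deposited along the path of the electron, and gives many digits for (\ref{Holstein}). Diagrammatic Monte Carlo \cite{PS} is more flexible, but takes time at least of order $\varepsilon^{-2}$ and may have a sign problem. The argument of \cite{RPS} for polynomial cost despite the signs presupposes a convergent diagrammatic series. Rigorous truncations of bosonic Hilbert spaces are available for dynamics and for isolated eigenvalues \cite{WCP,TAM}, and they leave a space whose dimension is exponential in the number of modes. We know of no earlier proof of a polynomial bound for a mobile particle with gapless phonons at arbitrary coupling. We will show that in most cases the cost is even smaller than every power of $1/\varepsilon$.

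Our hypotheses are stated in Section 2. Let us first say what they are for.\medskip\\
{\it {\rm (i)} A periodic harmonic host.} The phonon frequencies and the form factors are analytic away from $k=0$, and the frequencies vanish at most linearly there. The electronic matrix elements are unrestricted, apart from a bound on their size and range. In a finite sample they need not be periodic.\medskip\\
{\it {\rm (ii)} The infrared exponent.} The expected number of phonons with $|k|\approx2^{-j}$ will be at most of order $4^{-\sigma j}$. We call the coupling regular if $\sigma>0$ and critical if $\sigma=0$. In the critical case there may be no ground state in Fock space, but the energy can still be computed in polynomial time.\medskip\\
{\it {\rm (iii)} Slow polarons.} To compute $E(P)$ at a prescribed $P$ we need that emitting phonons costs energy. This holds if $E(P)$ is close to $E_*$, by a convexity argument of Loss, Miyao, and Spohn \cite{LMS}. For $E_*$ itself there is no condition, and the location of the minimum need not be known.\medskip\\
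{\it {\rm (iv)} Fixed coupling.} The coupling may be as large as one likes, but our constants depend on it. Unless $\mathrm{P}=\mathrm{NP}$, the running time cannot be polynomial in the size of the matrix elements as well.\medskip

The mechanism is easy to describe. In the regular case at most $N\approx b/\log b$ phonons matter, and each lies within $b^C$ wavelengths of the electron. Placing them independently gives $b^{CN}$ states, a fixed power of $1/\varepsilon$. However, all phonons were emitted by the same electron and therefore lie along one path. We prove that configurations which admit no short tour have negligible weight, simultaneously on all length scales. A typical step of a short tour is only a power of $\log b$, and the count drops to $(\log b)^{CN}$.

The starting point is the iterated pull-through formula, which goes back to J.~Fr\"ohlich \cite{Fr}, see also \cite{DP}. In \cite{GLL,LMS} bounds on the number of bosons and on one derivative of the wave function yield compactness. Our estimate is a quantitative version for all particle numbers. The passage from mixed regularity to sparse approximation is familiar from the electronic Schr\"odinger equation \cite{Ys}. We do not treat several electrons or a mobile impurity in a Fermi sea, and we make no attempt to obtain practical constants.

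Section 2 contains the definitions and results. In Section 3 we study $E(P)$, and in Section 4 we construct the ground state for massive phonons. The bound on tours is proved in Section 5 and turned into an algorithm in Section 6. Section 7 deals with the continuum Fr\"ohlich model. Two Fourier estimates and the hardness proof are given in the appendices.

\section{Definitions and main results}

\subsection{Fock space and notation}

We write $\Fock(\h)$ for the bosonic Fock space over $\h$, $\Omega$ for its vacuum, and $\Psi^{(n)}$ for the $n$-particle component of $\Psi$. The operators $a(f)$, $a^*(f)$, $\Gamma(\cdot)$, $\dG(\cdot)$, and $\Nf=\dG(1)$ have their usual meaning. For $\omega>0$ and an orthogonal projection $p$ one has
\begin{align}
\|a(f)\Psi\|\le\|\omega^{-1/2}f\|\,\|\dG(\omega)^{1/2}\Psi\|,\qquad 1-\Gamma(p)\le\dG(1-p).\label{Standard}
\end{align}
Except in Section 7, $\h=L^2(\T^d;\C^s)$ with $\T^d=[-\pi,\pi)^d$. For a momentum $k$, $|k|$ is its distance from $2\pi\Z^d$. We set
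\[
(a(k)\Psi)^{(n)}=\sqrt{n+1}\,\Psi^{(n+1)}(k,\cdot),\qquad U_y=\Gamma(\ex^{\im k\cdot y}),\quad y\in\Z^d.
\]
The vector $a(k)\Psi$ carries a polarization index in $\C^s$.

\subsection{Definition of the Hamiltonian}

A \emph{host} consists of an $s\times s$ frequency matrix $\omega(k)$, form factors $v_1,\dots,v_q\in\h$, a finite set $Y\subset\Z^d$ of hopping vectors, and a number $\kappa>0$. We impose the following conditions, with constants $c_0,C_0>0$ and $\sigma\in[0,1/2]$.
\begin{itemize}
\item[(A.1)] $\omega(k)=\omega(k)^*\ge c_0|k|$.
\item[(A.2)] For each $k\neq0$ the functions $\omega$ and $v_\mu$ extend holomorphically to the complex ball of radius $c_0|k|$ around $k$. For $\zeta$ in this ball and $t\ge0$ one has $\|\omega(\zeta)\|\le C_0$ and
\[
\big|\ex^{-t\omega(\zeta)}v_\mu(\zeta)\big|\le C_0|k|^{-d/2}\Big(|k|^{1/2}\ex^{-c_0t}+|k|^{1+\sigma}\ex^{-c_0|k|t}\Big).
\]
\item[(A.3)] For $u\in\Q^d\setminus\Z^d$, the values $\omega(2\pi u)$ and $v_\mu(2\pi u)$ can be computed with error $2^{-p}$ in time polynomial in $p$ and the bit length of $u$.
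\end{itemize}

\begin{rem}{\rm
The first term in (A.2) accounts for optical branches. It allows short range couplings and the polar coupling $|v|\sim|k|^{(1-d)/2}$. The second term accounts for acoustic branches. The behavior $|v|\sim|k|^{1/2}$, found for the deformation potential and for a hole coupled to antiferromagnetic spin waves, gives $\sigma=1/2$ if $d\ge2$ and $\sigma=0$ if $d=1$. The piezoelectric coupling $|v|\sim|k|^{-1/2}$ in $d=3$ gives $\sigma=0$. Since $\omega$ is a matrix, branches may cross.}
\end{rem}

Let $\Hf=\dG(\omega)$. An electron with $r_0$ orbitals per site, moving in $X\subseteq\Z^d$, has the Hamiltonian
\begin{align}
H_X=\Hf+\sum_{y\in Y}\ \sum_{x,\,x+y\in X}\Big\{|x+y\ra\la x|\otimes\Big(h_{xy}+\sum_{\mu}g_{xy\mu}\,a^*(\ex^{-\im k\cdot x}v_\mu)\Big)+\mathrm{h.c.}\Big\}\label{RealSpace}
\end{align}
on $\ell^2(X)\otimes\C^{r_0}\otimes\Fock(\h)$. The $h_{xy}$ and $g_{xy\mu}$ are arbitrary $r_0\times r_0$ matrices of norm at most $\kappa$.

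We work in the frame of the electron. Given $r\times r$ matrices $h_y,g_{y\mu}$ of norm at most $\kappa$, define on $\Hil=\C^r\otimes\Fock(\h)$
\begin{align}
H(P)=\Hf+\sum_{y\in Y}\big(\ex^{-\im P\cdot y}T_y+\ex^{\im P\cdot y}T_y^*\big),\qquad T_y=U_y\Big(h_y+\sum_\mu g_{y\mu}a^*(v_\mu)\Big).\label{Fiber}
\end{align}
By (A.2), $\|\omega^{-1/2}v_\mu\|^2=2\int_0^\infty\|\ex^{-t\omega}v_\mu\|^2\,\dd t$ is finite. Hence $T_y$ and $T_y^*$ are infinitesimally $\Hf$-bounded, and $H(P)$ is self-adjoint on the domain of $\Hf$. We set
\[
E(P)=\inf\mathrm{spec}(H(P)),\qquad E_*=\inf_PE(P).
\]

The operator (\ref{Fiber}) covers two situations. If $X=\Z^d$ and the matrices do not depend on $x$, conjugate $H_X$ by $\sum_x|x\ra\la x|\otimes U_x$ and take the Fourier transform in $x$. The result is $\int^\oplus H(P)\,\dd P$ with $r=r_0$. If $X$ is finite, conjugate $H_X$ by $\sum_x|x\ra\la x|\otimes\ex^{-\im P\cdot x}U_x$, for any $P$. The result is $H(P)$ with $r=r_0|X|$ and
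\[
h_y=\sum_x|x+y\ra\la x|\otimes h_{xy},\qquad g_{y\mu}=\sum_x|x+y\ra\la x|\otimes g_{xy\mu},
\]
which again have norm at most $\kappa$. In both situations $\inf\mathrm{spec}(H_X)=E_*$.

\subsection{Main results}

The host is fixed once and for all. \emph{All constants $c,C,\delta,\dots$ depend on the host only}, and in particular not on $r$. The \emph{input} consists of the matrices $h_y,g_{y\mu}$, with entries in $\Q+\im\Q$, and we denote its bit length by $\mathsf{n}$. Time means the number of bit operations. For integers $b\ge16$ let
\[
\mathcal{T}(b)=\begin{cases}\exp\big(b\log\log b/\log b\big)&\text{if }\sigma>0,\\ \exp(b)&\text{if }\sigma=0.\end{cases}
\]

\begin{Thm}\label{Main}
Assume (A.1)--(A.3). There are $C,\delta>0$ and a deterministic algorithm with the following properties.
\begin{itemize}
\item[{\rm(i)}] It computes $E_*$ with error at most $2^{-b}$ in time $C(\mathsf{n}\,\mathcal{T}(b))^C$.
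\item[{\rm(ii)}] If the input also contains a $P\in\Q^d$ with $E(P)\le E_*+\delta$, it computes $E(P)$ with the same error and the same bound on the time.
\end{itemize}
\end{Thm}

The second reduction in Section 2.2 gives at once the following.

\begin{coro}\label{Sample}
For finite $X$ and arbitrary site dependent matrices, the ground state energy of $H_X$ can be computed with error $2^{-b}$ in time polynomial in $\mathcal{T}(b)$ and the length of the input.
\end{coro}

Behind Theorem \ref{Main} is a statement about the phonon cloud.

\begin{Thm}\label{Cloud}
Assume (A.1) and (A.2) with $\sigma>0$. There are subspaces $\mathcal{V}_b\subset\Fock(\h)$, depending only on the host, with $\dim\mathcal{V}_b\le\mathcal{T}(b)^C$ and the following property. If $E(P)\le E_*+\delta$, then $H(P)$ has a normalized ground state whose distance from $\C^r\otimes\mathcal{V}_b$ is at most $2^{-b}$, for every $b$.
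\end{Thm}

The Fr\"ohlich Hamiltonian is defined, as a form on $L^2(\R^3)\otimes\Fock(L^2(\R^3))$, by
\begin{align}
H^{\mathrm F}=-\Delta_x+\Nf+\int_{\R^3}v(k)\big(\ex^{\im k\cdot x}a(k)+\ex^{-\im k\cdot x}a^*(k)\big)\dd k,\quad v(k)=\frac{\sqrt\alpha}{\sqrt2\,\pi|k|}.\label{FH}
\end{align}

\begin{Thm}\label{Froehlich}
For each rational $\alpha>0$ there is a deterministic algorithm which computes $\inf\mathrm{spec}(H^{\mathrm F})$ with error $\varepsilon$ in time polynomial in $1/\varepsilon$.
\end{Thm}

Finally, the bound $\kappa$ cannot be made part of the input.

\begin{Prop}\label{Hard}
Let $d=s=q=1$, $\omega=1$, $v_1=(2\pi)^{-1/2}$, and $Y=\{0,1\}$. If the matrices in (\ref{RealSpace}) may have norm polynomial in $r_0|X|$, then computing $\inf\mathrm{spec}(H_X)$ with error $1$ is NP-hard.
\end{Prop}
{\it Proof.} See Appendix B. $\Box$

\section{Properties of the ground state energy}

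For $0\le m\le1$ let $H_m(P)=H(P)+m\Nf$, and let $E_m(P)$ be the bottom of its spectrum. By (\ref{Standard}),
\[
|\la\Phi,T_y\Phi\ra|\le C\|\Phi\|\big(\|\Phi\|+\|\Hf^{1/2}\Phi\|\big).
\]
Thus $H_m(P)\ge\frac12\Hf-C$, and a trial state without phonons gives $E_m(P)\le C$. Consequently, for all real $\varphi$,
\begin{align}
\ex^{\im\varphi}T_y+\ex^{-\im\varphi}T_y^*\le C(\Hf+1)\le C'\big(H_m(P)-E_m(P)+1\big).\label{FormBound}
\end{align}
Since the finite particle vectors form a core, $E_m(P)$ decreases to $E(P)$ as $m\to0$.

Part (i) below is a variant of \cite[Theorem 4.1]{LMS} in which the position of the minimum plays no role. Part (ii) is an estimate of Combes--Thomas type \cite{CT}.

\begin{Prop}\label{Energy}
There are $M,C,\eta_0>0$ such that the following holds for $0\le m\le 1$ and $P,K\in\R^d$.
\begin{itemize}
\item[{\rm(i)}] $E_m$ is Lipschitz continuous and
\[
E_m(P-K)-E_m(P)\ge-|K|\sqrt{2M(E_m(P)-E_*)}.
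\]
\item[{\rm(ii)}] For $t\ge0$ and $\eta\in\R^d$ with $|\eta|\le\eta_0$,
\[
\big\|\ex^{-t(H_m(P+\im\eta)-E_m(P))}\big\|\le\ex^{C|\eta|^2t}.
\]
\end{itemize}
\end{Prop}
{\it Proof.} (i) By (\ref{FormBound}), $E_m$ is the infimum of the functions $P\mapsto\la\Phi,H_m(P)\Phi\ra$ over unit vectors with $\la\Phi,\Hf\Phi\ra\le C$. Their gradients and Hessians are bounded by a constant $M$. Hence $E_m$ is Lipschitz and $\frac M2P^2-E_m(P)$ is convex. At a point of differentiability it follows that
\[
E_*\le E_m\big(P-M^{-1}\nabla E_m(P)\big)\le E_m(P)-\frac{1}{2M}|\nabla E_m(P)|^2.
\]
Therefore $u=(E_m-E_*)^{1/2}$ is periodic with Lipschitz constant $(M/2)^{1/2}$. Now use $u(P-K)^2-u(P)^2\ge2u(P)(u(P-K)-u(P))$.

(ii) Formula (\ref{Fiber}) defines an entire family of m-sectorial operators, and
\[
\mathrm{Re}\,H_m(P+\im\eta)=H_m(P)+\sum_y(\cosh(\eta\cdot y)-1)\big(\ex^{-\im P\cdot y}T_y+\ex^{\im P\cdot y}T_y^*\big).
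\]
By (\ref{FormBound}), for small $\eta$,
\[
\mathrm{Re}\,H_m(P+\im\eta)-E_m(P)\ge(1-C|\eta|^2)(H_m(P)-E_m(P))-C|\eta|^2\ge-C|\eta|^2.
\]
This implies the bound on the semigroup. $\Box$\medskip

We call $(m,P)$ \emph{admissible} if $0<m\le1/2$ and $E_m(P)\le E_*+2\delta$. In this case
\begin{align}
E_m(P-K)\ge E_m(P)-\theta|K|,\qquad\theta=2\sqrt{M\delta}.\label{Slow}
\end{align}
We take $\delta$ so small that $\theta\le c_0$. It will be decreased once more in Lemma \ref{Decay}.

\section{The ground state for massive phonons}

Let $(m,P)$ be admissible. For momenta $k_1,\dots,k_n$ with sum $K$, (A.1) and (\ref{Slow}) give
\begin{align}
D_n(k_1,\dots,k_n):=H_m(P-K)-E_m(P)+\sum_{i=1}^n(\omega(k_i)+m)\ge nm.\label{Denominator}
\end{align}
This operator acts on $(\C^s)^{\otimes n}\otimes\Hil$, with $\omega(k_i)$ acting on the $i$-th factor. Put
\[
B_\mu(K)=\sum_y\ex^{-\im(P-K)\cdot y}g_{y\mu}U_y.
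\]
From $a(k)U_y=\ex^{\im k\cdot y}U_ya(k)$ we obtain $a(k)B_\mu(K)=B_\mu(K+k)a(k)$ and
\begin{align}
a(k)H_m(P-K)=\big(H_m(P-K-k)+\omega(k)+m\big)a(k)+\sum_\mu v_\mu(k)\otimes B_\mu(K+k).\label{Pull}
\end{align}
These identities hold in each particle sector, for almost every $k$. We use them as follows. Suppose that $\Phi$ and $\Phi'$ are vectors in the Hilbert space and $D_n\Phi=\Phi'$ holds sector by sector. Since the finite particle vectors are a core, $\Phi$ then lies in $\mathrm{dom}(D_n)=\mathrm{dom}(\Nf)$ and equals $D_n^{-1}\Phi'$.

\begin{lemm}\label{Existence}
If $(m,P)$ is admissible, then $H_m(P)$ has a ground state.
\end{lemm}
{\it Proof.} Choose unit vectors $\Phi_l$ in the spectral subspace of $H_m(P)-E_m(P)$ for $[0,1/l]$. Since $m\Nf\le H_m(P)+C$, the norms $\|\Nf^{1/2}\Phi_l\|$ are bounded and $\|\Nf^{1/2}(H_m(P)-E_m(P))\Phi_l\|\to0$. By (\ref{Denominator}) and (\ref{Pull}),
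\[
a(k)\Phi_l=S(k)\Phi_l+o(1),\qquad S(k)=-D_1(k)^{-1}\sum_\mu v_\mu(k)\otimes B_\mu(k),
\]
with an error which tends to zero in $L^2(\dd k)$. The function $S$ is norm continuous for $k\neq0$ and its norm is square integrable. It can therefore be approximated in this norm by finite sums $\sum_if_i(k)\otimes S_i$ with $f_i\in\h$ and $S_i$ bounded. So for each $\varepsilon>0$ there is a projection $p$ of finite rank with $\limsup_l\la\Phi_l,\dG(1-p)\Phi_l\ra\le\varepsilon$. By (\ref{Standard}) and the bound on $\Nf$, the sequence $\Phi_l$ is precompact. Each limit point is a ground state. $\Box$\medskip

Let $\Psi_m$ be a normalized ground state, and set
\[
f_\mu(t,k)=\ex^{-t(\omega(k)+m)}v_\mu(k),\qquad G_\mu(t,K)=\ex^{-t(H_m(P-K)-E_m(P))}B_\mu(K).
\]

\begin{lemm}\label{Formula}
For almost all $k_1,\dots,k_n$, the vector $\psi_n=a(k_1)\cdots a(k_n)\Psi_m$ equals
\begin{align}
(-1)^n\sum_{\pi}\sum_{\mu_1,\dots,\mu_n}\ \int\limits_{0<t_1<\dots<t_n}&\Big(\bigotimes_{i=1}^nf_{\mu_i}(t_i,k_{\pi(i)})\Big)\nonumber\\
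&\otimes G_{\mu_1}(t_1-t_0,K_1)\cdots G_{\mu_n}(t_n-t_{n-1},K_n)\Psi_m\,\dd t.\label{Iterated}
\end{align}
Here $\pi$ runs over the permutations, $t_0=0$, $K_i=\sum_{l\ge i}k_{\pi(l)}$, and $f_{\mu_i}$ occupies the $\pi(i)$-th factor $\C^s$.
\end{lemm}
{\it Proof.} Applying (\ref{Pull}) $n$ times to the eigenvalue equation gives
\begin{align}
D_n\psi_n=-\sum_{i=1}^n\sum_\mu v_\mu(k_i)\otimes B_\mu(k_1+\dots+k_n)\,\psi_{n-1}\big((k_l)_{l\neq i}\big).\label{Recursion}
\end{align}
By induction $\psi_{n-1}\in\mathrm{dom}(\Nf)$ almost everywhere. Hence $\psi_n$ is almost everywhere a Hilbert space vector, and we may invert $D_n$. Insert $D_n^{-1}=\int_0^\infty\ex^{-tD_n}\dd t$ and iterate. The integrals converge absolutely by (\ref{Denominator}). $\Box$

\section{A phonon localization bound}

\subsection{Wave packets and tours}

We use a frame of Frazier--Jawerth type \cite{FJ}. Let $\vartheta(u)=0$ for $u\le0$, $\vartheta(u)=\pi/2$ for $u\ge1$, and
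\[
\vartheta(u)=\frac\pi2\,\frac{\ex^{-1/u}}{\ex^{-1/u}+\ex^{-1/(1-u)}},\qquad0<u<1.
\]
On $\T^d$ define $\chi_0(k)=\sin\vartheta(2|k|-1)$ and
\[
\chi_j(k)=\cos\vartheta(2^j|k|-1)\,\sin\vartheta(2^{j+1}|k|-1),\qquad j\ge1.
\]
Then $\sum_j\chi_j(k)^2=1$ for $k\neq0$. The support of $\chi_j$ lies in the cube $2^{-j}[-\pi,\pi]^d$, and on it
\begin{align}
2^{-j-1}\le|k|\le\pi\sqrt d\,2^{-j}.\label{Shell}
\end{align}
For $\lambda=(j,z,\nu)$ in $\Lambda=\mathbb{N}_0\times\Z^d\times\{1,\dots,s\}$ set
\[
e_\lambda(k)=(2^j/2\pi)^{d/2}\chi_j(k)\,\ex^{-\im2^jz\cdot k}\,\epsilon_\nu,
\]
where $\epsilon_\nu$ is the standard basis of $\C^s$. This is a phonon of wavelength about $2^j$, located near $2^jz$ relative to the electron. Parseval's identity on the cubes gives $\sum_{z,\nu}|\la e_\lambda,f\ra|^2=\|\chi_jf\|^2$. Hence
\[
W:\h\to\ell^2(\Lambda),\qquad(Wf)_\lambda=\la e_\lambda,f\ra,
\]
is an isometry.

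A \emph{configuration} is a finite multiset $\boldsymbol\lambda=\{\lambda_1,\dots,\lambda_n\}$ in $\Lambda$. For each $j$, list the positions of its elements of scale $j$ in some order $z^{(1)},z^{(2)},\dots$, and put $z^{(0)}=0$. The \emph{tour length} is
\[
\ell(\boldsymbol\lambda)=\sum_{j}\ \min_{\text{orders}}\ \sum_{a\ge1}\big|z^{(a)}-z^{(a-1)}\big|^{1/2}.
\]

\begin{lemm}\label{Count}
Let $1\le N\le L$ be integers. Let $\mathcal{C}(N,L)$ be the set of configurations with at most $N$ elements, all of scale $j\le L$, and with $\ell\le L$. Then
\[
|\mathcal{C}(N,L)|\le(CL/N)^{(2d+1)N}.
\]
\end{lemm}
{\it Proof.} A configuration is determined by the number of its elements on each scale, by their polarizations, and by the steps of optimal tours. For the first two data there are at most $\binom{N+L+1}{N}s^N\le(CL/N)^N$ choices. The steps are $n\le N$ vectors $u_i\in\Z^d$ with $\sum_i|u_i|^{1/2}\le L$. With $\beta=N/L\le1$, the number of such sequences is at most
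\[
\ex^{\beta L}\Big(\sum_{u\in\Z^d}\ex^{-\beta|u|^{1/2}}\Big)^N\le(C\beta^{-2d})^N.\quad\Box
\]

\subsection{Decay in the tour length}

\begin{lemm}\label{Decay}
There are $c_1,c_2,C>0$ and a choice of $\delta>0$ such that the following holds for all admissible $(m,P)$ and $t\ge0$.
\begin{itemize}
\item[{\rm(i)}] For $\lambda=(j,z,\nu)$ and $x\in\Z^d$,
\[
\big|\la e_\lambda,\ex^{-\im k\cdot x}f_\mu(t,\cdot)\ra\big|\le C\phi_j(t)\exp\big(-c_2|z-2^{-j}x|^{1/2}\big),
\]
where $\phi_j(t)=\ex^{-mt}\big(2^{-j/2}\ex^{-2c_1t}+2^{-(1+\sigma)j}\ex^{-2c_12^{-j}t}\big)$.
\item[{\rm(ii)}] For $0<\rho\le1$ there are operators $\hat G(\xi)$, depending on $\mu,t,\rho$, such that $G_\mu(t,K)=\sum_{\xi\in\Z^d}\ex^{-\im K\cdot\xi}\hat G(\xi)$ whenever $|K|\le\pi\sqrt d\,\rho$, and
\[
\|\hat G(\xi)\|\le C\rho^d\,\ex^{c_1\rho t}\exp\big(-c_2|\rho\xi|^{1/2}\big).
\]
\end{itemize}
\end{lemm}
{\it Proof.} See Appendix A. $\Box$

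\begin{Prop}\label{Tour}{\rm(tour bound)}
There are $\gamma,C>0$ such that, for all admissible $(m,P)$, all $n$, and all scales $j_1,\dots,j_n$,
\begin{align}
\sum_{z_1,\dots,z_n}\sum_{\nu_1,\dots,\nu_n}\ex^{\gamma\ell(\boldsymbol\lambda)}\big\|a(e_{\lambda_1})\cdots a(e_{\lambda_n})\Psi_m\big\|\le\prod_{i=1}^nw_{j_i},\label{TourBound}
\end{align}
where $\lambda_i=(j_i,z_i,\nu_i)$ and
\[
w_j=C\Big(2^{-j/2}+\frac{2^{-\sigma j}}{1+2^jm}\Big).
\]
\end{Prop}
{\it Proof.} We integrate (\ref{Iterated}) against $\bar e_{\lambda_1}\otimes\dots\otimes\bar e_{\lambda_n}$. Fix the permutation, the indices $\mu_i$, and the times. Since $\ell$ is symmetric, we may relabel so that $\pi$ is the identity. Set
\[
\rho_i=\min\Big\{1,\sum_{l\ge i}2^{-j_l}\Big\}.
\]
By (\ref{Shell}), $|K_i|\le\pi\sqrt d\,\rho_i$ on the support of the wave packets. We expand the $i$-th factor $G$ by Lemma \ref{Decay} (ii) with $\rho=\rho_i$, and call the summation variable $\xi_i$. With $x_i=\xi_1+\dots+\xi_i$ one has $\sum_iK_i\cdot\xi_i=\sum_ik_i\cdot x_i$. The momentum integrals now factorize. By Lemma \ref{Decay} (i), the norm of our term is at most
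\begin{align}
C^n\prod_{i=1}^n\phi_{j_i}(t_i)\,\ex^{c_1\rho_i(t_i-t_{i-1})}\sum_{\xi_1,\dots,\xi_n}\prod_{i=1}^n\rho_i^d\exp\Big(-c_2|\rho_i\xi_i|^{1/2}-c_2|z_i-2^{-j_i}x_i|^{1/2}\Big).\label{OneTerm}
\end{align}

Next we claim that, for all $\xi_1,\dots,\xi_n$,
\begin{align}
\ell(\boldsymbol\lambda)\le2\sum_i|z_i-2^{-j_i}x_i|^{1/2}+4\sum_i|\rho_i\xi_i|^{1/2}.\label{Geometry}
\end{align}
On scale $j$ visit the phonons in the order of their labels $i_1<i_2<\cdots$, and put $i_0=0$, $z_0=x_0=0$. Since $|\cdot|^{1/2}$ is subadditive,
\[
|z_{i_a}-z_{i_{a-1}}|^{1/2}\le|z_{i_a}-2^{-j}x_{i_a}|^{1/2}+|z_{i_{a-1}}-2^{-j}x_{i_{a-1}}|^{1/2}+\sum_{i_{a-1}<i\le i_a}|2^{-j}\xi_i|^{1/2}.
\]
Sum over $a$ and $j$. The first two terms give the first sum in (\ref{Geometry}). A given $\xi_i$ occurs at most once on each scale. It occurs on scale $j$ only if $j=j_l$ for some $l\ge i$, and then $2^{-j}\le\rho_i$. As $\sum_{j:\,2^{-j}\le\rho}2^{-j/2}\le4\rho^{1/2}$, the claim follows.

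Take $\gamma=c_2/8$. By (\ref{Geometry}), the factor $\ex^{\gamma\ell}$ uses up at most half of the decay in (\ref{OneTerm}). We sum first over the $z_i$ and then over the $\xi_i$, using
\[
\sup_{u\in\R^d}\sum_{z\in\Z^d}\ex^{-\frac{c_2}2|z-u|^{1/2}}\le C,\qquad\sup_{0<\rho\le1}\sum_{\xi\in\Z^d}\rho^d\ex^{-\frac{c_2}2|\rho\xi|^{1/2}}\le C.
\]
Moreover $\sum_i\rho_i(t_i-t_{i-1})\le\sum_i2^{-j_i}t_i$. After summing also over the $\nu_i$ and $\mu_i$, we are left with
\[
C^n\prod_{i=1}^n\phi_{j_i}(t_i)\,\ex^{c_12^{-j_i}t_i}.
\]
Restore the original labels. The sum over $\pi$ of the integrals over ordered times is the integral over $(0,\infty)^n$. Since
\[
\int_0^\infty\phi_j(t)\,\ex^{c_12^{-j}t}\dd t\le\frac{2^{-j/2}}{c_1}+\frac{2^{-(1+\sigma)j}}{c_12^{-j}+m},
\]
we arrive at (\ref{TourBound}). $\Box$\medskip

Let $A=\sum_jw_j^2$. Then
\begin{align}
A\le C\quad\text{if }\sigma>0,\qquad A\le C\log(1/m)\quad\text{if }\sigma=0.\label{A}
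\end{align}
Configurations label the occupation number basis of $\Fock(\ell^2(\Lambda))$. Let $\Pi_{N,L}$ be the projection onto $\C^r$ tensored with the span of $\mathcal{C}(N,L)$, and let $\hat\Psi_m=\Gamma(W)\Psi_m$.

\begin{coro}\label{Tail}
For admissible $(m,P)$ one has $\la\Psi_m,\Nf\Psi_m\ra\le A$. If $A\le N\le L$, then
\begin{align}
\big\|(1-\Pi_{N,L})\hat\Psi_m\big\|^2\le\Big(\frac{\ex A}N\Big)^N+\ex^{A-2\gamma L}+\sum_{j>L}w_j^2.\label{TailBound}
\end{align}
\end{coro}
{\it Proof.} By (\ref{TourBound}) with $n=1$, the expected number of phonons of scale $j$ in $\hat\Psi_m$ is at most $w_j^2$. This proves the first assertion, and it bounds the probability of a scale $j>L$ by the last term of (\ref{TailBound}). The vector $\sqrt{n!}\,\hat\Psi_m^{(n)}(\lambda_1,\dots,\lambda_n)$ is the vacuum component of $a(e_{\lambda_1})\cdots a(e_{\lambda_n})\Psi_m$. Square (\ref{TourBound}), bound the $\ell^2$ norm by the $\ell^1$ norm, and sum over the scales. This gives
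\[
\big\|\ex^{\gamma\ell}\hat\Psi_m^{(n)}\big\|^2\le A^n/n!.
\]
The first two terms of (\ref{TailBound}) therefore bound the probabilities of $n>N$ and of $\ell>L$. $\Box$

\section{Proof of Theorems \ref{Main} and \ref{Cloud}}

\subsection{Removal of the phonon mass}

\begin{lemm}\label{Mass}
There is an $l_0$, depending only on the host, with the following property. If $E(P)\le E_*+\delta$ and $m=2^{-l}$ with an integer $l\ge l_0$, then $(m,P)$ is admissible and
\[
0\le E_m(P)-E(P)\le Cl\,2^{-l}.
\]
\end{lemm}
{\it Proof.} Since $E_m(P)\to E(P)$, the pair is admissible for all large $l$. Suppose that $(m',P)$ is admissible for all $m'=2^{-l'}$ with $l'>l$. Using $\Psi_{m'}$ as a trial state, we get from Corollary \ref{Tail} and (\ref{A})
\[
E_{2m'}(P)\le E_{m'}(P)+Cl'2^{-l'}.
\]
Summation over $l'>l$ gives the asserted estimate for $l$. Choose $l_0\ge1$ such that its right hand side is at most $\delta$ for $l\ge l_0$. Then $(2^{-l},P)$ is admissible too, and we conclude by descending induction. $\Box$\medskip

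From now on let $L=C_1b$ with a large integer $C_1$, and
\[
N=\lceil L/\log L\rceil\quad\text{if }\sigma>0,\qquad N=L\quad\text{if }\sigma=0.
\]
By Lemma \ref{Count}, both $|\mathcal{C}(N,L)|$ and $2^N$ are at most $\mathcal{T}(b)^C$.\medskip\\
{\sf Proof of Theorem \ref{Cloud}}\\
For $\sigma>0$ one has $w_j\le C2^{-\sigma j}$. So the right hand side of (\ref{TailBound}) is at most $C\ex^{-cL}\le4^{-b}$, uniformly in $m$, once $C_1$ is large. Let $\mathcal{V}_b$ be the image under $\Gamma(W)^*$ of the span of $\mathcal{C}(N,L)$. Each $\Psi_m$ with $m=2^{-l}$, $l\ge l_0$, is within $2^{-b}$ of $\C^r\otimes\mathcal{V}_b$, for every $b$. These vectors therefore form a precompact set, and a limit point $\Psi$ as $m\to0$ obeys the same bounds. Since $\la\Psi_m,H(P)\Psi_m\ra\le E_m(P)\to E(P)$ and closed forms are lower semicontinuous, $\Psi$ is a ground state. $\Box$

\subsection{The variational problem}

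Let $\mathsf{A}$ be self-adjoint, $\mathsf{A}\Psi=E\Psi$, and $\|\Psi\|=1$. Let $\Pi$ be a projection of finite rank with range in $\mathrm{dom}(\mathsf{A})$ and $\|(1-\Pi)\Psi\|\le1/2$. From $\la\Pi\Psi,(\mathsf{A}-E)\Pi\Psi\ra=-\la(\mathsf{A}-E)\Pi\Psi,(1-\Pi)\Psi\ra$ it follows that
\begin{align}
\inf\mathrm{spec}\big(\Pi\mathsf{A}\Pi\upharpoonright\mathrm{ran}\,\Pi\big)\le E+2\,\|(\mathsf{A}-E)\Pi\|\,\|(1-\Pi)\Psi\|.\label{Ritz}
\end{align}

To work with an orthonormal basis we lift the Hamiltonian to $\C^r\otimes\Fock(\ell^2(\Lambda))$. Define $\hat H(P)$ by (\ref{Fiber}) with $\omega$, $v_\mu$, and $\ex^{\im k\cdot y}$ replaced by
\[
W\omega W^*,\qquad Wv_\mu,\qquad\hat u_y=1+W(\ex^{\im k\cdot y}-1)W^*.
\]
Under the identification $\Fock(\ell^2(\Lambda))=\Fock(\h)\otimes\Fock((\mathrm{ran}\,W)^\perp)$ one has $\hat H(P)=H(P)\otimes1$ and $\hat\Psi_m=\Psi_m\otimes\Omega$.

We list the encodings from the proof of Lemma \ref{Count} whose steps satisfy $\sum_i\lfloor|u_i|^{1/2}\rfloor\le L$, and remove repeated configurations. This produces, in time $\mathcal{T}(b)^C$, a set $\mathcal{C}$ with $\mathcal{C}(N,L)\subseteq\mathcal{C}\subseteq\mathcal{C}(N,2L)$. Let $\Pi\ge\Pi_{N,L}$ be the corresponding projection. Denote by $\mathsf{H}(P)$ the matrix of $\Pi\hat H(P)\Pi$ on $\mathrm{ran}\,\Pi$, and by $\mathsf{E}(P)$ its lowest eigenvalue. The order of this matrix is $D\le r\,\mathcal{T}(b)^C$.

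\begin{Prop}\label{Variational}
Let $C_1$ and $b$ be sufficiently large. Then $\mathsf{E}(P)\ge E(P)$ for all $P$, and $\mathsf{E}(P)\le E(P)+2^{-b-1}$ if $E(P)\le E_*+\delta$.
\end{Prop}
{\it Proof.} The first assertion is the variational principle. For the second take $m=4^{-b}$. By (\ref{A}) and
\[
\sum_{j>L}w_j^2\le C\big(2^{-L}+4^{-L}m^{-2}\big),
\]
the right hand side of (\ref{TailBound}) is at most $16^{-b}$ for large $C_1$, whether $\sigma>0$ or $\sigma=0$. Apply (\ref{Ritz}) to $\mathsf{A}=H_m(P)\otimes1\ge\hat H(P)$ and $\hat\Psi_m$. Since $\omega$ is bounded, $\|(\mathsf{A}-E_m(P))\Pi\|\le CN$. With Lemma \ref{Mass} we obtain $\mathsf{E}(P)\le E(P)+Cb\,4^{-b}$. $\Box$

\subsection{The algorithm}

{\sf Proof of Theorem \ref{Main}}\\
We may assume that $b$ is large. Since $E$ is continuous, it attains its minimum. By Proposition \ref{Variational} it suffices to compute $\min_P\mathsf{E}(P)$, respectively $\mathsf{E}(P)$, with error $2^{-b-1}$. We have
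\[
\mathsf{H}(P)=\mathsf{H}_{\mathrm f}+\sum_y\big(\ex^{-\im P\cdot y}\mathsf{T}_y+\ex^{\im P\cdot y}\mathsf{T}_y^*\big)
\]
with matrices that do not depend on $P$.

{\it One-phonon integrals.} The labels which occur in $\mathcal{C}$ satisfy $j\le L$ and $|z|\le4L^2$. For these we need
\begin{align}
\la e_\lambda,\omega e_{\lambda'}\ra,\qquad\la e_\lambda,(\ex^{\im k\cdot y}-1)e_{\lambda'}\ra,\qquad\la e_\lambda,\ex^{\im k\cdot y}v_\mu\ra.\label{Integrals}
\end{align}
In Appendix A we show that they can be computed with error $2^{-p}$ in time polynomial in $p$ and $L$.

{\it Matrix elements.} Those of $\mathsf{H}_{\mathrm f}$ follow directly from (\ref{Integrals}). For $\mathsf{T}_y$ we use
\[
\big\la a^*(f_1)\cdots a^*(f_n)\Omega,\Gamma(\hat u_y)\,a^*(f_1')\cdots a^*(f_n')\Omega\big\ra=\mathrm{per}\big(\la f_i,\hat u_yf_l'\ra\big)_{i,l=1}^n.
\]
Here $n\le N$, and all vectors are basis vectors of $\ell^2(\Lambda)$, except that one $f_l'$ may be $Wv_\mu$. The entries are thus given by (\ref{Integrals}), up to a Kronecker delta. Ryser's formula \cite{Ryser} evaluates each permanent with $O(N^22^N)$ arithmetic operations. An error $2^{-p}$ in the entries changes it by at most $C^NN!\,2^{-p}$. Hence a number of bits polynomial in $b$ and $\log D$ suffices. We obtain matrices over $\Q+\im\Q$, with $\mathsf{H}_{\mathrm f}$ Hermitian, which reproduce $\mathsf{H}(P)$ up to $2^{-b-3}$ in norm for all $P$. We keep the same notation for them.

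{\it Diagonalization.} For a given $P$ we round the phases and compute the lowest eigenvalue of a rational Hermitian matrix, which takes polynomial time. This proves (ii).

For (i) a grid in $P$ would be too expensive. Instead substitute $\ex^{\pm\im P_a}=u_a\pm\im u_a'$, $a=1,\dots,d$. Then $\det(\mathsf{H}-E)$ becomes a polynomial $F(u,u',E)$ with rational coefficients and of degree at most $CD$. The number of variables is fixed, so $F$ is found by interpolation in polynomial time. For rational $E_0$, the inequality $\min_P\mathsf{E}(P)\le E_0$ holds if and only if the system
\[
u_a^2+u_a'^2=1\ \ (a=1,\dots,d),\qquad F(u,u',E)=0,\qquad E\le E_0
\]
has a real solution. For a fixed number of variables and of polynomials, this is decidable in time polynomial in the degrees and the bit length of the coefficients \cite[Theorem 1.1]{Renegar}. Bisection in $E_0$ takes $O(b)$ steps.

All stages run in time polynomial in $\mathsf{n}$ and $\mathcal{T}(b)$. $\Box$

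\section{The Fr\"ohlich polaron}

We now prove Theorem \ref{Froehlich}. In this section $\h=L^2(\R^3)$, $|k|$ is the Euclidean norm, and constants depend on $\alpha$ only. The new difficulty is the ultraviolet tail of $v$. A cutoff has to be a power of $1/\varepsilon$, so that independent phonons would give a quasipolynomial number of states.

Let $v_R$ be the restriction of $v$ to the cube $[-R,R]^3$, $R\ge1$. Let $E^R$ be the ground state energy of (\ref{FH}) with $v_R$ in place of $v$. The fiber Hamiltonians are
\[
H^R(P)=(P-\Pf)^2+\Nf+a(v_R)+a^*(v_R),\qquad\Pf=\dG(k).
\]
We use two known facts. First, the commutator estimate of Lieb and Yamazaki \cite{LY} bounds the part of the interaction in (\ref{FH}) which comes from any subset of $\{|k|\ge R\}$ by $CR^{-1/2}(-\Delta_x+\Nf+1)$, as a form. Hence, uniformly in $R$ and $P$,
\begin{align}
|E^R-\inf\mathrm{spec}(H^{\mathrm F})|\le CR^{-1/2},\qquad(P-\Pf)^2+\Nf\le C\big(H^R(P)-E^R+1\big).\label{LY}
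\end{align}
Second, for a real and even form factor the minimum is attained at zero momentum, $\inf\mathrm{spec}(H^R(0))=E^R$ \cite{Gross,Moller}.

As $H^R(-k)-E^R+1\ge1$, the proof of Lemma \ref{Existence} yields a normalized ground state $\Psi$ of $H^R(0)$. The recursion (\ref{Recursion}) for $\psi_n=a(k_1)\cdots a(k_n)\Psi$ now reads
\begin{align}
\psi_n=-S_n(K)\sum_{i=1}^nv_R(k_i)\,\psi_{n-1}\big((k_l)_{l\neq i}\big),\qquad S_n(K)=\big(H^R(-K)-E^R+n\big)^{-1},\label{FRec}
\end{align}
with $K=k_1+\dots+k_n$.

\begin{lemm}\label{UV}
Let $\varrho(k)=(1+|k|)^{1/4}$. Uniformly in $R$,
\[
\big\|\varrho^{\otimes n}\Psi^{(n)}\big\|^2\le C^n(n!)^{-1/4}.
\]
\end{lemm}
{\it Proof.} By (\ref{LY}), $S_n(K)^2\le n^{-1}S_n(K)\le Cn^{-1}((K+\Pf)^2+n)^{-1}$. The function $\varrho^2v^2$ is symmetric decreasing. By the spectral theorem for $\Pf$ and the rearrangement inequality, for all $K'$ and $\Phi$,
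\[
\int\varrho(k)^2v(k)^2\|S_n(K'+k)\Phi\|^2\dd k\le\frac Cn\|\Phi\|^2\int\frac{(1+|k|)^{1/2}}{k^2(k^2+n)}\dd k\le Cn^{-5/4}\|\Phi\|^2.
\]
Applying this to each of the $n$ terms in (\ref{FRec}) gives
\[
\|\varrho^{\otimes n}\psi_n\|_{L^2}^2\le Cn^{3/4}\|\varrho^{\otimes(n-1)}\psi_{n-1}\|_{L^2}^2.
\]
The lemma follows, because $\sqrt{n!}\,\Psi^{(n)}$ is the vacuum component of $\psi_n$. $\Box$\medskip

Take $R=8^b$, $L=C_1b$, and $N=\lceil L/\log L\rceil$. Divide $[-R,R]^3\setminus[-1,1]^3$ into unit cubes. For $j=1,\dots,L$ divide $[-2^{1-j},2^{1-j}]^3\setminus[-2^{-j},2^{-j}]^3$ into $56$ cubes of side $2^{-j}$. On each cube take the normalized products of Legendre polynomials of degree at most $L$ in each variable. This gives an orthonormal family $e_\lambda$. Let $k_\lambda$ be the center of the cube of $e_\lambda$, and let $p$ be the projection onto the span of the family.

\begin{lemm}\label{Legendre}
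$\la\Psi,\dG(1-p)\Psi\ra\le CR\,\ex^{-cL}$.
\end{lemm}
{\it Proof.} The left hand side is the squared $L^2$ distance of $\psi_1(k)=-v_R(k)S_1(k)\Psi$ from the vector valued piecewise polynomials just described. The omitted cube around the origin contributes at most $C2^{-L}$. Since $\mathrm{Re}\,H^R(P+\im\eta)=H^R(P)-\eta^2$, the function $S_1$ is holomorphic and bounded by $2$ for $|\mathrm{Im}\,k|\le1/2$. The side of each cube is at most $1$ and at most its distance from the origin. Hence the restriction of $\psi_1$ to a cube extends holomorphically to a neighborhood whose width is a fixed fraction of the side. There it is bounded by $C$ times the minimum of $v$ on the cube. By Bernstein's theorem in each variable, the uniform error of polynomial approximation is smaller by a factor $C\ex^{-cL}$. Finally $\int v_R^2\le CR$. $\Box$\medskip\\
{\sf Proof of Theorem \ref{Froehlich}}\\
Let $\Pi$ project onto the span of the occupation number states $\{\lambda_1,\dots,\lambda_n\}$ with
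\[
n\le N,\qquad\sum_{i=1}^n\lfloor\log_2(1+|k_{\lambda_i}|)\rfloor\le L.
\]
Since $\sum_\lambda(1+|k_\lambda|)^{-4}\le CL^4$, their number is at most
\[
2^{4(L+N)}\sum_{n\le N}\Big(\sum_\lambda(1+|k_\lambda|)^{-4}\Big)^n\le\ex^{CL}.
\]
On each cube $\varrho(k)$ is comparable to $\varrho(k_\lambda)$. Therefore (\ref{Standard}) and the two lemmas give
\[
\|(1-\Pi)\Psi\|^2\le CR\,\ex^{-cL}+\sum_{n>N}C^n(n!)^{-1/4}+C2^{-L/2}\le C'R\,\ex^{-c'L}.
\]
Moreover $\|(H^R(0)-E^R)\Pi\|\le C(NR)^2$. By (\ref{Ritz}) and (\ref{LY}), for large $C_1$ and $b$, the lowest eigenvalue of $\Pi H^R(0)\Pi$ on $\mathrm{ran}\,\Pi$ is within $2^{-b-1}$ of $\inf\mathrm{spec}(H^{\mathrm F})$.

The operator $\Pf^2$ is a sum of one- and two-body terms, whose matrix elements are integrals of polynomials over cubes. The numbers $\la e_\lambda,v\ra$ are integrals of analytic functions, for which Gauss quadrature converges exponentially. So the matrix can be assembled and its lowest eigenvalue computed in time $\ex^{CL}$, which is polynomial in $2^b$. $\Box$

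\appendix

\section{Proof of Lemma \ref{Decay} and a quadrature estimate}

We say that a smooth function $F$ on $\T^d$, with values in a Banach space, has \emph{size $B$ on scale $\rho\le1$} if its support has measure at most $C\rho^d$ and
\[
\|\partial^\beta F\|\le B(C/\rho)^{|\beta|}(|\beta|!)^2\quad\text{for all multi-indices }\beta.
\]
Integrate by parts $\lfloor c|\rho x|^{1/2}\rfloor$ times in the direction of the largest component of $x$, with $c$ small. This gives
\begin{align}
\Big\|\int_{\T^d}\ex^{\im k\cdot x}F(k)\,\dd k\Big\|\le CB\rho^d\exp\big(-c_2|\rho x|^{1/2}\big),\qquad x\in\Z^d.\label{Gevrey}
\end{align}
The function $\vartheta$ is of Gevrey class $2$, so $\chi_j$ has size $C$ on scale $2^{-j}$. Suppose that $F$ has size $C$ on scale $\rho$, and that a second function is holomorphic and bounded by $B$ on the balls of radius $c\rho$ around the points of $\mathrm{supp}\,F$. By the Cauchy estimates and the Leibniz rule, their product has size $CB$ on scale $\rho$.\medskip\\
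{\sf Proof of Lemma \ref{Decay}}\\
(i) Put $c_1=c_0/4$. By (A.2) and (\ref{Shell}), $\chi_jf_\mu(t,\cdot)$ has size $C2^{jd/2}\phi_j(t)$ on scale $2^{-j}$. Apply (\ref{Gevrey}) at the point $2^jz-x$, and multiply by the normalization $(2^j/2\pi)^{d/2}$ of $e_\lambda$.

(ii) If $2\sqrt d\,\rho<1$, let $\chi(K)=\cos\vartheta(|K|/(\pi\sqrt d\,\rho)-1)$. Otherwise let $\chi=1$. In both cases $\chi=1$ for $|K|\le\pi\sqrt d\,\rho$, it has size $C$ on scale $\rho$, and $|K|\le2\pi d\rho$ on its support. The function $G_\mu(t,\cdot)$ is periodic and entire \cite[Theorem IX.2.6]{Kato}. Let $\eta_1\le\min\{1,\eta_0\}$. By Proposition \ref{Energy} (ii) and (\ref{Slow}), within complex distance $\eta_1\rho$ of $\mathrm{supp}\,\chi$ one has
\[
\|G_\mu(t,K)\|\le C\exp\big(t\rho\,[(2\pi d+1)\theta+C\eta_1^2]\big).
\]
Choose $\eta_1$ and $\delta$ so small that the square bracket is at most $c_1$. Then $\chi G_\mu(t,\cdot)$ has size $C\ex^{c_1\rho t}$ on scale $\rho$. Its Fourier coefficients are the required operators, by (\ref{Gevrey}). $\Box$\medskip

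We turn to the integrals (\ref{Integrals}). The first two vanish unless $|j-j'|\le1$. Each integral is then of the form $\int\ex^{\im k\cdot x}F(k)\,\dd k$, where $x\in\Z^d$, $|x|\le C2^jL^2$, and $F$ has size $C2^{jd}$ on scale $2^{-j}$. Consider its Riemann sum on the grid of mesh $2\pi/(2^jJ)$. By Poisson summation, the error is the sum of the same integrals with $x$ replaced by $x+2^jJu$, $u\in\Z^d\setminus\{0\}$. By (\ref{Gevrey}) it is less than $2^{-p}$ for an integer $J$ of order $L^2+p^2$. Only $CJ^d$ grid points lie in the cube $2^{-j}[-\pi,\pi]^d$, and at each of them the integrand can be evaluated in polynomial time by (A.3).

\section{Proof of Proposition \ref{Hard}}

We reduce from the clique problem. The use of \cite{MS} to encode it in a sum of squared expectation values is known from the study of separable states \cite{Gurvits,Ioannou}. Here the motion of the electron supplies the different terms of the sum.

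Let a graph have $n$ vertices, edges $\{i_x,i_x'\}$ with $x=1,\dots,p$, $p\ge2$, and clique number $w$. Take $X=\{1,\dots,p\}$, $r_0=n$, and $A_x=|i_x\ra\la i_x'|+|i_x'\ra\la i_x|$. The operators $a_x^*=a^*(\ex^{-\im kx}v_1)$ create independent oscillators. Let $\mathcal{L}\ge0$ be the Laplacian of the path $X$. With an integer $g$ consider
\[
H_X=g^3\mathcal{L}+\Nf+g\sum_{x\in X}|x\ra\la x|\otimes A_x\,(a_x+a_x^*),
\]
which has the form (\ref{RealSpace}). Put $q_x=(a_x+a_x^*)/2$. These operators commute, and $a_x^*a_x\ge q_x^2-1/2$. Minimizing over their values gives a lower bound, and coherent states give an upper bound. Thus $E_{\mathrm{cl}}-p/2\le\inf\mathrm{spec}(H_X)\le E_{\mathrm{cl}}$, where
\[
E_{\mathrm{cl}}=\min_{\|\psi\|=1}\big(g^3\la\psi,\mathcal{L}\psi\ra-g^2\mathcal{Q}(\psi)\big),\qquad\mathcal{Q}(\psi)=\sum_x\la\psi_x,A_x\psi_x\ra^2.
\]
The Motzkin--Straus theorem \cite{MS} states that the maximum of $\sum_xu_{i_x}u_{i_x'}$ over probability vectors $u$ is $\frac12(1-1/w)$. Hence the maximum of $\mathcal{Q}$ over those $\psi$ in the unit ball which are constant in $x$ is $\mathcal{Q}_*=2p^{-2}(1-1/w)$.

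Let $\tau$ be the distance of a unit vector $\psi$ from the constant vectors. The gap of $\mathcal{L}$ is at least $4/p^2$, and $\mathcal{Q}$ has Lipschitz constant $4$ on the unit ball. Therefore
\[
g^3\la\psi,\mathcal{L}\psi\ra-g^2\mathcal{Q}(\psi)\ge\frac{4g^3\tau^2}{p^2}-4g^2\tau-g^2\mathcal{Q}_*\ge-gp^2-g^2\mathcal{Q}_*,
\]
and so $|\inf\mathrm{spec}(H_X)+g^2\mathcal{Q}_*|\le2gp^2$. Choose $g=10p^4n^2$. The values of $g^2\mathcal{Q}_*$ for different $w$ are at least $2g^2/(pn)^2=20gp^2$ apart. The ground state energy, known with error $1$, thus determines $w$. $\Box$

\end{document}
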